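# Deadzone-Adapted Consensus Protocols for Linear Agents on Arbitrarily Switching Directed Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the fully distributed consensus problem for stabilizable linear agents under arbitrary switching among directed graphs that contain a spanning tree. The agents may be exponentially unstable, the root may change, and there is no dwell time. No agent knows the size of the network, a bound on the weights, or a bound on the disturbances. As in Deadzone-Adapted Disturbance Suppression (DADS) control, each agent adjusts a single non-decreasing gain. Without disturbances, a deadzone of zero width gives exact consensus with convergent gains. With bounded disturbances, a deadzone that widens with the gain prevents gain drift, and the residual error grows arbitrarily slowly with the size of the matched disturbances. We prove that no locally Lipschitz, time-invariant protocol driven by the same measurement can keep its states bounded and also make the residual error independent of the disturbances. Output feedback and intermittent connectivity are treated as well.

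## 1. Introduction

A consensus protocol is called fully distributed when it can be designed from the model of one agent, with no information about the network. For unstable agents the necessary coupling strength depends on the graph, and so the coupling gains are adapted. This has been done for undirected graphs, fixed or switching (see [9]), for fixed directed graphs (see [10, 13, 11], and [3] for stochastic agents), and for fixed directed graphs with disturbances, by means of leakage (see [12]) or a deadzone (see [16, 20]). For switching directed graphs, the designs in [21, 17] use a dwell time and a common gain that is large enough for the given network.

To our knowledge, the following question has remained open. *Is there one protocol, depending only on a stabilizable pair $(A,B)$, that achieves consensus with bounded gains under arbitrary switching among directed graphs that contain a spanning tree?* The proofs for fixed directed graphs use Lyapunov functions whose weights are computed from the Laplacian, and these functions jump at every switch. The classical estimate of Moreau [14] allows switching, but it deteriorates with the ratio of the largest to the smallest gain, which local adaptation does not control. Unbounded weights are allowed in [2], under a reciprocity condition that directed trees do not satisfy.

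Other work on switching networks addresses different settings. Strict-feedback agents are treated by backstepping in [22]. Leader-following for unstable agents over disconnected graphs is studied in [1, 23]. The scheme in [23] includes adaptive gains, which it combines with a transformation of the network. In our setting, no agent needs to be a permanent root, and no agent has information on the current graph.

We answer the question affirmatively by using the idea behind the DADS controller of Karafyllis and Krstic [5, 6]: identify nothing, treat what is unknown as a disturbance, and dominate it with a single gain that never decreases and is frozen inside a deadzone. Deadzones go back to [18] and to $\lambda$-tracking [4]. The closest protocol to ours is the one proposed for fixed graphs in [16].

Two steps carry this idea to switching networks. First, we show that non-decreasing gains that all exceed a level $K$ contract the network at a rate proportional to $K$, however large their ratios are. Second, we treat the shortfall of a gain below $K$ as one more disturbance, whose energy is bounded by the update law itself. We also show that switching imposes a limitation that a single plant does not have: bounded controller states and a disturbance-independent accuracy, which hold together in [5], become incompatible.

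Section 2 states and discusses the results. Section 3 gives examples, Section 4 gives the proofs, and Section 5 lists what remains open.

**Notation and Basic Notions.**

* $\mathbb{R}_+=[0,+\infty)$ and $s^+=\max(s,0)$. The Euclidean norm and the induced matrix norm are denoted by $|\cdot|$. A prime denotes transposition.

* For a family of vectors $x=(x_1,\dots,x_N)$, the *disagreement* is the seminorm $D(x)=\max_{i,j}|x_i-x_j|$. For a family of measurable signals, $\|d\|_\infty=\operatorname{ess\,sup}_{t\ge0}\max_i|d_i(t)|$. We call $d$ bounded if $\|d\|_\infty<+\infty$.

* A matrix $U\in\mathbb{R}^{N\times N}$ acts on a family by $(Ux)_i=\sum_jU_{ij}x_j$. It is *stochastic* if its entries are non-negative and its row sums equal one. In that case $D(Ux)\le D(x)$.

* A *network* on $N\ge2$ nodes is a family of measurable weights $a_{ij}:\mathbb{R}_+\to\mathbb{R}_+$ with $a_{ii}\equiv0$. Its Laplacian is defined by $(L(t)x)_i=\sum_ja_{ij}(t)(x_i-x_j)$.

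* Let $\delta>0$ and draw an edge $j\to i$ whenever $a_{ij}(t)\ge\delta$. The network is *$\delta$-rooted at time $t$* if some node (a root) has a directed path to every other node in this graph.

Solutions of differential equations are understood in the sense of Carathéodory, and differential relations hold almost everywhere.

## 2. Main Results

We consider the agents

$$\dot x_i=Ax_i+B\big(u_i+\varphi(t,x_i)+d_i\big)+v_i,\qquad x_i\in\mathbb{R}^n,\ u_i\in\mathbb{R}^m,\ i=1,\dots,N. \tag{2.1}$$

Here $d_i$ and $v_i$ are bounded disturbances, matched and unmatched respectively. The mapping $\varphi$ is unknown. It is measurable in $t$, $\varphi(\cdot,0)$ is locally bounded, and $|\varphi(t,p)-\varphi(t,q)|\le\theta|p-q|$ for an unknown constant $\theta\ge0$. The classical linear problem is the case $\varphi=0$, $d=0$, $v=0$. Agent $i$ measures only

$$\zeta_i=\sum_{j}a_{ij}(t)\,C(x_i-x_j), \tag{2.2}$$

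where $C\in\mathbb{R}^{m\times n}$.

**Assumption (A):** *There exist constants $\delta,\Delta>0$ such that, for almost all $t\ge0$, the network is $\delta$-rooted and*

$$\sum_ja_{ij}(t)\le\Delta,\qquad i=1,\dots,N. \tag{2.3}$$

The numbers $N,\delta,\Delta$ are not available for design. Assumption (A) holds for every measurable switching among finitely many weighted directed graphs with spanning trees. A leader is an agent with no neighbors, and its input, if bounded, is part of $d$.

**Assumption (B):** *$CB=I$, and the matrix $A_0=\Pi A-BC$ is Hurwitz, where $\Pi=I-BC$.*

The matrix $\Pi$ is the projection onto $\ker C$ along the range of $B$. We have $CA_0=-C$, and $A_0=\Pi A$ on $\ker C$. Hence $A_0$ is Hurwitz exactly when the restriction of $\Pi A$ to $\ker C$ is Hurwitz, that is, when $(A,B,C)$ is minimum phase.

When relative states are measured, $C$ is a design choice and *stabilizability of $(A,B)$ is all that is needed*. Indeed, after removing redundant inputs we may assume that $B$ has full column rank. Let $P$ be the positive definite solution of the Riccati equation below, and define $C$ by

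$$A'P+PA-PBB'P+I=0,\qquad C=(B'PB)^{-1}B'P. \tag{2.4}$$

Then $CB=I$. For $z\in\ker C$ we have $B'Pz=0$ and therefore $2z'P\Pi Az=2z'PAz=-|z|^2$. Thus Assumption (B) holds.

There are two standard ways to use the signal (2.2).

<u>1) A common constant gain.</u> The feedback $u_i=-K\zeta_i$ works for large $K$, but how large depends on $N,\delta,\Delta$ and $\theta$.

<u>2) An adaptive gain with a state-dependent factor.</u> In [10] an adaptive gain is multiplied by a function of the local error. Under switching, this product jumps up and down. Example 2 shows that gains that are large but not monotone need not give consensus.

We use the protocol

$$u_i=-k_i\zeta_i,\qquad \dot k_i=\Gamma\Big(\big(|\zeta_i|-r(k_i)\big)^+\Big)^2,\qquad k_i(0)\ge0, \tag{2.5}$$

where $\Gamma>0$ is a constant and $r:\mathbb{R}_+\to\mathbb{R}_+$ is non-decreasing and locally Lipschitz. For $r\equiv0$ this is the familiar node-based quadratic update law (see [9]). For constant $r>0$ it is a variant of the protocol in [16]. Letting the deadzone widen with the gain is what prevents drift under switching. The nonlinear damping of [5] is not needed, because $\varphi$ is globally Lipschitz.

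**Theorem 1:** *Suppose that Assumptions (A) and (B) hold. There exist $\sigma>0$, depending only on $A,B,C$, and $c\ge1$, depending only on $A,B,C,N,\delta,\Delta$, with the following property. For every initial condition and all bounded $d,v$, the solution of (2.1), (2.2), (2.5) exists for all $t\ge0$, and for every $K\ge c(1+\theta)$ it satisfies*

$$D(x(t))\le c\left(\exp(-\sigma t)D(x(0))+r(K)+\frac{\|d\|_\infty}{K}+\|v\|_\infty+\sqrt{\frac{K^3}{\Gamma}}\right),\quad t\ge0, \tag{2.6}$$

$$\limsup_{t\to+\infty}D(x(t))\le c\left(r(K)+\frac{\|d\|_\infty}{K}+\|v\|_\infty\right). \tag{2.7}$$

*If $r\equiv0$, $d\equiv0$ and $v\equiv0$, then for all $i$*

$$\lim_{t\to+\infty}D(x(t))=0,\qquad \lim_{t\to+\infty}k_i(t)\le k_i(0)+c\left(\Gamma D(x(0))^2+(1+\theta)^3\right). \tag{2.8}$$

**Remarks on Theorem 1:** **(a)** Property (2.8), with $C$ given by (2.4), answers the question in the Introduction. The bounds are uniform over all networks with the same $N,\delta,\Delta$. The number $K$ appears only in the analysis.

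**(b)** For arbitrary switching, the hypotheses cannot be weakened. Let $A$ be non-Hurwitz, let $\varphi,d,v$ vanish, and fix a finite family of graphs. Then *a protocol based on relative states achieves consensus for all initial states and all switching signals if and only if $(A,B)$ is stabilizable and every graph of the family has a spanning tree*.

Sufficiency is Theorem 1. Stabilizability is necessary because $x_1-x_2$ obeys a control system with the pair $(A,B)$. A graph without a spanning tree has two disjoint non-empty sets of nodes that receive no edges from outside. Keep this graph active and add a vector $p$ to all initial states in the first set. No measurement in either set changes, so consensus from both initial conditions forces $\exp(At)p\to0$. This cannot hold for all $p$.

**(c)** In the terminology of [5], estimate (2.6) is practical Input-to-Output Stability with output $D(x)$. For $r\equiv\varepsilon>0$ and $v\equiv0$, letting $K\to+\infty$ in (2.7) gives the zero practical asymptotic gain property

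$$\limsup_{t\to+\infty}D(x(t))\le c\,\varepsilon\quad\text{for all }\theta\text{ and all bounded }d. \tag{2.9}$$

Theorem 1 does not claim that the gains stay bounded under persistent disturbances. For a constant deadzone this can fail (Example 3). The next result gives two cases in which it holds.

**Theorem 2:** *Suppose that Assumptions (A) and (B) hold, and consider a solution of (2.1), (2.2), (2.5) with bounded $d,v$.*

*(i) Suppose that $r$ is unbounded. Let $\bar X$ be the right-hand side of (2.6) for $t=0$ and $K=c(1+\theta)$, and let $\bar k$ satisfy $r(\bar k)\ge\Delta|C|\bar X$. Then*

$$k_i(t)\le\max\big(k_i(0),\bar k\big)\quad\text{for all }t\ge0\text{ and all }i. \tag{2.10}$$

*If in addition $r(0)>0$ and $v\equiv0$, then*

$$\limsup_{t\to+\infty}D(x(t))\le2c\;r\!\left(c(1+\theta)+\frac{\|d\|_\infty}{r(0)}\right). \tag{2.11}$$

*(ii) Suppose that $r\equiv\varepsilon>0$ and that the weights are uniformly continuous on $\mathbb{R}_+$. Then all gains converge to finite limits, and*

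$$\limsup_{t\to+\infty}|\zeta_i(t)|\le\varepsilon\quad\text{for all }i. \tag{2.12}$$

**Remarks on Theorem 2:** **(a)** In part (i), the function $r$ may diverge as slowly as the designer wishes. The price is a larger bound in (2.10).

**(b)** Part (ii), together with (2.6) and (2.9), gives all three robustness properties of [5]. The modulus of continuity of the weights need not be known, and the local accuracy (2.12) does not depend on the network. For fixed graphs, such a local bound was proved in [16], for the full relative state and without a connectivity assumption.

One would like to have (2.9) and bounded gains together on every network that satisfies Assumption (A). This is impossible, even for three single integrators and with controllers of any finite dimension.

**Theorem 3:** *Let $F:\mathbb{R}^q\times\mathbb{R}\to\mathbb{R}^q$ and $G:\mathbb{R}^q\times\mathbb{R}\to\mathbb{R}$ be locally Lipschitz, and let $\xi_0\in\mathbb{R}^q$. Consider the scalar agents*

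$$\dot x_i=G(\xi_i,\zeta_i)+d_i,\qquad\dot\xi_i=F(\xi_i,\zeta_i),\qquad\xi_i(0)=\xi_0, \tag{2.13}$$

*where $\zeta_i$ is given by (2.2) with $C=1$. The following two properties cannot both hold.*

*(P1) For every network with $N\le3$ and locally Lipschitz weights that satisfies Assumption (A) with $\delta=1/8$ and $\Delta=1$, every $x(0)$ and every bounded $d$, the solution exists on $\mathbb{R}_+$, and $D(x)$ and all $\xi_i$ are bounded.*

*(P2) There is a constant $\alpha$ such that, for the network $N=2$, $a_{21}\equiv1$, $a_{12}\equiv0$, every $x(0)$ and every bounded $d$, we have $\limsup_{t\to+\infty}D(x(t))\le\alpha$.*

**Remark on Theorem 3:** Estimate (2.11) is therefore optimal in the following sense. Its right-hand side can grow arbitrarily slowly with $\|d\|_\infty$, but no protocol of the form (2.13) with bounded states can replace it by a bounded function.

Our last result removes the minimum phase requirement when only relative outputs are measured. It also allows the network to lose connectivity for most of the time when relative states are measured.

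**Assumption (C):** *There exist constants $\delta,\Delta,T>0$ and $\mu\in(0,1]$ such that (2.3) holds almost everywhere and, in every interval of length $T$, the network is $\delta$-rooted on a set of measure at least $\mu T$.*

Consider the agents

$$\dot x_i=Ax_i+Bu_i+v_i \tag{2.14}$$

with outputs $Hx_i$, where $H$ has full row rank, $(A,B)$ is stabilizable and $(A,H)$ is detectable. Choose $J$ so that $A+BJ$ is Hurwitz. Let $Q$ be the positive definite solution of $AQ+QA'-QH'HQ+I=0$, and set $E=QH'(HQH')^{-1}$. We use the compensator structure of [19, 8], in which neighbors exchange the signals $H\xi_i$:

$$\begin{aligned}
u_i&=J\xi_i,\qquad \dot\xi_i=(A+BJ)\xi_i+k_iE\zeta_i,\\
\zeta_i&=\sum_ja_{ij}(t)\big(H(x_i-x_j)-H(\xi_i-\xi_j)\big),\\
\dot k_i&=\Gamma\Big(\big(|\zeta_i|-r(k_i)\big)^+\Big)^2,\qquad k_i(0)\ge0.
\end{aligned} \tag{2.15}$$

**Theorem 4:** *Suppose that Assumption (A) holds, or that $H=I$ and Assumption (C) holds. Then all solutions of (2.14), (2.15) with bounded $v$ exist on $\mathbb{R}_+$, and the following statements hold.*

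*(i) If $r\equiv0$ and $v\equiv0$, then $D(x(t))\to0$, $\xi_i(t)\to0$, and all gains converge to finite limits.*

*(ii) If $r$ is unbounded, then $D(x)$, all $\xi_i$ and all $k_i$ are bounded.*

**Remark on Theorem 4:** The constants $\mu$ and $T$ are unknown to the agents. No relation between them and the eigenvalues of $A$ is required.

## 3. Examples

The first example shows the form of the protocol for mechanical agents.

**Example 1:** Consider $\ddot p_i=\varphi(t,p_i,\dot p_i)+u_i+d_i$ with $p_i\in\mathbb{R}$. This covers pendula with unknown length and friction, as well as linear oscillators with unknown stiffness and damping of either sign. With $x_i=(p_i,\dot p_i)'$ and $C=[1\ \ 1]$ we get

$$A_0=\begin{bmatrix}0&1\\-1&-2\end{bmatrix},$$

so Assumption (B) holds. Take

$$\zeta_i=\sum_ja_{ij}(t)(p_i-p_j+\dot p_i-\dot p_j),\qquad u_i=-k_i\zeta_i,\qquad\dot k_i=\Big(\big(|\zeta_i|-\varepsilon\ln(2+k_i)\big)^+\Big)^2.$$

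Let Assumption (A) hold. For $\varepsilon=0$ and $d\equiv0$, positions and velocities synchronize and the gains converge. For $\varepsilon>0$, the gains are bounded for every bounded $d$, and the residual disagreement grows at most logarithmically in $\theta$ and $\|d\|_\infty$. ◁

The second example explains why the gains are kept monotone.

**Example 2:** Consider three scalar agents $\dot x_i=ax_i-g_i(t)\zeta_i$ with $a>0$ and $C=1$. We claim that, for every $K>0$, there are periodic gains $g_i(t)\ge K$ and a periodic switching between two directed paths for which $D(x)$ is unbounded.

Choose $\beta\in(0,1/3)$ with $3\beta K<a$, and let $g_1=g_3=K$. Define $y_i=\exp(-at)x_i$, $Y=y_3-y_1$ and $\rho=(y_2-y_1)/Y$. Start with $Y>0$ and $\rho=\beta$. On the graph whose only non-zero weights are $a_{12}=a_{23}=1$, we have

$$\dot Y=-K\rho Y,\qquad\dot\rho=(g_2-K\rho)(1-\rho).$$

Keep $g_2=K$ until $\rho=2\beta$. This takes a time $T_1\ge\beta/K$, during which $\ln Y$ decreases by at most $2\beta KT_1$. Next, give $g_2$ a constant value so large that $\rho$ reaches $1-\beta$ within time $\beta^2/K$. During this phase $\ln Y$ decreases by at most $\beta^2\le\beta KT_1$.

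The configuration is now a scaled mirror image of the initial one. Switch to the graph $a_{32}=a_{21}=1$ and repeat. At all switching times of the graph we have $Y(t)\ge\exp(-3\beta Kt)Y(0)$, and the claim follows. ◁

The third example shows that a dwell time does not prevent drift when the deadzone is constant.

**Example 3:** Consider three single integrators under (2.5), with $C=1$ and $r\equiv\varepsilon>0$. Agent 1 has no neighbors and rests at $x_1=0$. Agent 2 has the single weight $a_{21}=1/4$, with $x_2(0)=4\varepsilon$ and $d_2\equiv\varepsilon k_2(0)$. Then $\zeta_2\equiv\varepsilon$, and $x_2,k_2$ are constant. Agent 3 is undisturbed and listens with unit weight to agents 1 and 2 alternately, switching at the integers.

By (2.6), $D(x)$ is bounded. If $k_3$ were bounded, then $x_3$ would be globally Lipschitz. Since $\zeta_3$ jumps by $4\varepsilon$ at each positive integer, we would have $|\zeta_3|\ge3\varepsilon/2$ on an interval of fixed length on one side of it. Each such interval adds at least a fixed positive amount to $k_3$, which is a contradiction. Hence $k_3(t)\to+\infty$.

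A similar equilibrium shows that the constant in (2.9) must depend on $N$. On the path $a_{i,i-1}=1$, take $x_i=(i-1)\varepsilon$, $d_1=0$ and $d_i=\varepsilon k_i(0)$ for $i\ge2$. Then $D(x)\equiv(N-1)\varepsilon$. ◁

## 4. Proofs of Main Results

We first study the linear system

$$\dot y_i=-g_i(t)\sum_ja_{ij}(t)(y_i-y_j),\qquad i=1,\dots,N, \tag{4.1}$$

with positive continuous gains $g_i$. Its coefficient matrix has non-negative off-diagonal entries and zero row sums. Hence its transition matrix $\Phi(t,s)$, $t\ge s$, is stochastic.

The following lemma is the main tool. It requires no upper bound on the gains or on their ratios. The passage to the logarithm of a positive solution is borrowed from the theory of Harnack inequalities (see [15]). Weighting by reciprocals of non-decreasing gains is used, within quadratic Lyapunov functions, in [16].

**Lemma 1:** *Let $\delta,\Delta>0$ and $\mu\in(0,1]$, and let $\eta\in(0,1/4]$ be so small that*

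$$\mu\delta\,(4\eta)^{-1/(N-1)}>2N\Delta\big(1+\ln(1+1/\eta)\big). \tag{4.2}$$

*Let $K>0$, $\tau=1/(K\Delta)$ and $\mathcal I=[s,s+\tau]$. Suppose that (2.3) holds almost everywhere on $\mathcal I$, that the network is $\delta$-rooted on a subset of $\mathcal I$ of measure at least $\mu\tau$, and that the functions $g_i:\mathcal I\to[K,+\infty)$ are non-decreasing and absolutely continuous. Then every scalar or vector solution of (4.1) satisfies*

$$D(y(s+\tau))\le(1-\eta)D(y(s)). \tag{4.3}$$

**Proof:** By projecting on unit vectors, it suffices to treat scalar solutions. The case $D(y(s))=0$ is trivial. After an affine change of variable we may therefore assume that $\min_iy_i(s)=0$ and $\max_iy_i(s)=1$. Since $\Phi$ is stochastic, the minimum is non-decreasing and the maximum is non-increasing.

Suppose that (4.3) fails. Then $\min_iy_i(t)<\eta$ and $\max_iy_i(t)>1-\eta$ for all $t\in\mathcal I$. Define

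$$p_i=y_i+\eta,\qquad q_i=1-y_i+\eta.$$

Both families solve (4.1) and take values in $[\eta,1+\eta]$. Moreover, $\min_ip_i<2\eta$ and $\min_iq_i<2\eta$ on $\mathcal I$. We estimate from both sides the integral of

$$\Sigma(t)=\sum_{i,j}a_{ij}(t)\left(\frac{p_j(t)}{p_i(t)}+\frac{q_j(t)}{q_i(t)}\right).$$

Let $\Lambda=\ln(1+1/\eta)$ and $f_i=\ln(p_i/\eta)\in[0,\Lambda]$. By (4.1) and (2.3),

$$\sum_ja_{ij}\frac{p_j}{p_i}=\sum_ja_{ij}+\frac{\dot f_i}{g_i}\le\Delta+\frac{\dot f_i}{g_i}.$$

Since $\dot g_i\ge0$, integration by parts gives

$$\int_{\mathcal I}\frac{\dot f_i}{g_i}\,dt=\left[\frac{f_i}{g_i}\right]_s^{s+\tau}+\int_{\mathcal I}f_i\frac{\dot g_i}{g_i^2}\,dt\le\frac{\Lambda}{g_i(s+\tau)}+\Lambda\left(\frac1{g_i(s)}-\frac1{g_i(s+\tau)}\right)\le\frac\Lambda K.$$

The same estimates hold for $q$. Summing over $i$ and using $1/K=\Delta\tau$, we obtain

$$\int_{\mathcal I}\Sigma(t)\,dt\le2N\Delta\tau(1+\Lambda). \tag{4.4}$$

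Now let $t\in\mathcal I$ be a time at which the network is $\delta$-rooted, with root $i_0$. Since $p_{i_0}+q_{i_0}>1$, one of these numbers exceeds $1/2$. By symmetry, assume that it is $p_{i_0}$. There is a node $i$ with $p_i<2\eta\le1/2$, and a path $i_0\to i_1\to\dots\to i_l=i$ with $1\le l\le N-1$ whose weights are at least $\delta$. Along this path,

$$\prod_{\nu=1}^l\frac{p_{i_{\nu-1}}}{p_{i_\nu}}=\frac{p_{i_0}}{p_i}>\frac1{4\eta}\ge1.$$

Hence one factor is at least $(4\eta)^{-1/(N-1)}$, and so $\Sigma(t)\ge\delta(4\eta)^{-1/(N-1)}$. It follows that

$$\int_{\mathcal I}\Sigma(t)\,dt\ge\mu\tau\delta(4\eta)^{-1/(N-1)}.$$

Together with (4.4), this contradicts (4.2). ◁

Under Assumption (A), we apply Lemma 1 with $\mu=1$ on consecutive intervals of length $\tau$. For non-decreasing, locally absolutely continuous gains $g_i\ge K$, this gives

$$D(\Phi(t,s)y)\le(1-\eta)^{\lfloor(t-s)/\tau\rfloor}D(y)\le2\exp\big(-\omega K(t-s)\big)D(y), \tag{4.5}$$

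where $\omega=\eta\Delta$ depends only on $N,\delta,\Delta$.

**Proof of Theorem 1:** The closed-loop system has a unique maximal solution, defined on an interval $[0,t_{\max})$. Let $y_i=Cx_i$ and $z_i=\Pi x_i$, so that $x_i=z_i+By_i$. Since $\Pi B=0$ and $Cz_i=0$, we have

$$\dot y_i=-k_i\zeta_i+w_i,\qquad\dot z_i=A_0z_i+\Pi ABy_i+\Pi v_i, \tag{4.6}$$

where $\zeta=L(t)y$ and $w_i=CAx_i+\varphi(t,x_i)+d_i+Cv_i$. With $\ell=|CA|+\theta$,

$$D(w)\le\ell D(x)+2\|d\|_\infty+2|C|\,\|v\|_\infty,\qquad|\zeta_i|\le\Delta|C|D(x). \tag{4.7}$$

Choose $M,\sigma>0$ such that $|\exp(A_0t)|\le M\exp(-2\sigma t)$ for $t\ge0$. Define

$$b=1+M|\Pi AB|,\qquad\gamma=\frac{2b}\omega,\qquad K_0=\max\left(1,\frac{2\ell\gamma}\sigma,\frac{2(2\ell|B|+\sigma)}\omega\right),$$

and fix any $K\ge K_0$. The constants $c_0,c_1,c_2$ below depend only on $A,B,C,N,\delta,\Delta$. In particular, they do not depend on $K$ or $\theta$.

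*Step 1: The missing gain as a disturbance.* Let $g_i=\max(k_i,K)$. These functions are non-decreasing and locally absolutely continuous, so (4.5) applies to them. The first equation in (4.6) reads

$$\dot y_i=-g_i\zeta_i+(K-k_i)^+\zeta_i+w_i. \tag{4.8}$$

Define $h_i=(K-k_i)^+\big(|\zeta_i|-r(k_i)\big)^+$ and $h=\max_ih_i$. Since $r$ is non-decreasing and $k_i\ge0$,

$$(K-k_i)^+|\zeta_i|\le Kr(K)+h. \tag{4.9}$$

The update law gives $\Gamma h_i^2=\big((K-k_i)^+\big)^2\dot k_i$. Therefore

$$\int_0^{t_{\max}}h^2(t)\,dt\le\frac N\Gamma\int_0^K(K-k)^2\,dk=\frac{NK^3}{3\Gamma}. \tag{4.10}$$

*Step 2: A bound for the disagreement.* Define

$$R=r(K)+\frac{\|d\|_\infty}K+\|v\|_\infty,\qquad\bar h(t)=\int_0^t\exp(-\sigma(t-s))h(s)\,ds,$$

$$\psi(t)=\exp(-\sigma t)D(x(0))+R+\bar h(t).$$

We claim that

$$D(x(t))\le c_0\psi(t)\quad\text{for all }t\in[0,t_{\max}). \tag{4.11}$$

Let $S=(1+|C|)KR$. By (4.7), (4.9) and $K\ge1$, the family formed by the last two terms in (4.8) has disagreement at most $\ell D(x)+2(S+h)$. Let $Y,Z$ solve

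$$\begin{aligned}
\dot Y&=-\omega KY+2\ell D(x)+4(S+h),&Y(0)&=2|C|D(x(0)),\\
\dot Z&=-2\sigma Z+bD(y)+2M|\Pi|R,&Z(0)&=M|\Pi|D(x(0)).
\end{aligned}$$

The variation of constants formula, applied to (4.8) with (4.5) and to the second equation in (4.6), gives $D(y)\le Y$ and $D(z)\le Z$. Hence $D(x)\le Z+|B|Y$. Since $\omega K/2\ge2\ell|B|+\sigma$, we obtain

$$\dot Y\le-\left(\sigma+\frac{\omega K}2\right)Y+2\ell Z+4(S+h). \tag{4.12}$$

Let $W=Z+\gamma Y/K$. Using (4.12), $\gamma\omega/2=b$, $2\ell\gamma/K\le\sigma$ and $K\ge1$, we get

$$\dot W\le-\sigma W+\big(2M|\Pi|+4\gamma(1+|C|)\big)R+4\gamma h.$$

Also $W(0)\le(M|\Pi|+2\gamma|C|)D(x(0))$. Integration gives $Z\le W\le c_1\psi$ for a suitable $c_1$.

Next, set

$$c_2=\max\left(4,\ 2|C|,\ \frac2\omega\left(\frac{\sigma c_1}\gamma+4+4|C|\right)\right).$$

We have $\dot\psi\ge-\sigma\psi+h$, $S\le(1+|C|)K\psi$ and $2\ell Z\le K\sigma c_1\psi/\gamma$. Thus (4.12) implies

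$$\begin{aligned}
\frac d{dt}(Y-c_2\psi)\le{}&-\left(\sigma+\frac{\omega K}2\right)(Y-c_2\psi)+(4-c_2)h\\
&-K\left(\frac{c_2\omega}2-\frac{\sigma c_1}\gamma-4-4|C|\right)\psi.
\end{aligned}$$

The last two terms are non-positive, and $Y(0)\le c_2\psi(0)$. Hence $Y\le c_2\psi$, and (4.11) holds with $c_0=c_1+|B|c_2$.

*Step 3: Conclusion.* By (4.10) and the Cauchy–Schwarz inequality,

$$\bar h(t)\le\sqrt{\frac{NK^3}{6\sigma\Gamma}}.$$

Choose $c$ large enough that, in particular, $c(1+\theta)\ge K_0$ for all $\theta\ge0$. Then (4.11) gives (2.6) on $[0,t_{\max})$. By (4.7), all $\zeta_i$ and $\dot k_i$ are bounded. If $t_{\max}$ were finite, then $k_i$ and $u_i$ would be bounded, and so would $x_i$, by (2.1) and Gronwall's inequality. Hence $t_{\max}=+\infty$.

Since $h$ is square integrable, $\bar h(t)\to0$. To see this, split the integral at $t/2$ and apply the Cauchy–Schwarz inequality to each part. Thus (2.7) follows from (4.11).

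Finally, let $r\equiv0$, $d\equiv0$, $v\equiv0$, and take $K=K_0$. Then $R=0$, so $D(x(t))\to0$. Young's convolution inequality gives $\int_0^\infty\bar h^2dt\le\sigma^{-2}\int_0^\infty h^2dt$. Using (4.7), (4.10) and (4.11), we obtain

$$k_i(t)-k_i(0)\le\Gamma\Delta^2|C|^2\int_0^\infty D(x(s))^2ds\le c_0^2\Delta^2|C|^2\left(\frac{\Gamma D(x(0))^2}\sigma+\frac{2NK_0^3}{3\sigma^2}\right).$$

After enlarging $c$, this proves (2.8). ◁

**Proof of Theorem 2:** (i) By (2.6) and (4.7), $|\zeta_i(t)|\le r(\bar k)$ almost everywhere. Hence $\dot k_i=0$ whenever $k_i\ge\bar k$, which proves (2.10). For (2.11), use (2.7) with $K=c(1+\theta)+\|d\|_\infty/r(0)$, and note that $\|d\|_\infty/K\le r(0)\le r(K)$.

(ii) By (2.6) and (4.7), there is a constant $\Lambda>0$ that bounds $D(y)$, $D(w)$ and all $\dot k_i$. By continuity, (2.3) holds for all $t$. Let

$$\chi(\rho)=\max_i\sup_{|t-s|\le\rho}\sum_j|a_{ij}(t)-a_{ij}(s)|,$$

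so that $\chi(\rho)\to0$ as $\rho\to0$. Let $\kappa(t)=\max_ik_i(t)$, and suppose that $\kappa(t)\to+\infty$. We show that every agent with the largest gain is eventually inside its deadzone.

Fix $\nu>0$ with $\Delta\Lambda/\sqrt\nu\le\varepsilon/2$. For large $t$, define

$$\rho=\frac\nu{\Delta\kappa(t)}\le t,\qquad U=I-\frac{\operatorname{diag}(k_1(t),\dots,k_N(t))\,L(t)}{\Delta\kappa(t)}.$$

The matrix $U$ is stochastic. For $s\in[t-\rho,t]$ we write the first equation in (4.6) as

$$\dot y(s)=\Delta\kappa(t)(U-I)y(s)+w(s)+f(s),$$

$$f_i(s)=\sum_j\big(k_i(t)a_{ij}(t)-k_i(s)a_{ij}(s)\big)\big(y_i(s)-y_j(s)\big).$$

We have $|f_i(s)|\le\Lambda\big(\kappa(t)\chi(\rho)+\Delta\Lambda\rho\big)$. The matrices $\exp(s(U-I))$, $s\ge0$, are stochastic. Therefore

$$y(t)=\exp(\nu(U-I))y(t-\rho)+\tilde y,\qquad D(\tilde y)\le\Lambda\rho+2\Lambda\left(\frac{\nu\chi(\rho)}\Delta+\Delta\Lambda\rho^2\right). \tag{4.13}$$

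The bound on $D(\tilde y)$ tends to zero as $t\to+\infty$.

We now use a standard estimate for continuous-time Markov chains. Let $\pi_l=\exp(-\nu)\nu^l/l!$ be the Poisson weights. Then

$$(I-U)\exp(\nu(U-I))=\sum_{l=0}^\infty\pi_l\left(1-\frac l\nu\right)U^l.$$

The Poisson distribution has mean and variance $\nu$. Hence the coefficients in this series sum to zero, and their absolute values sum to at most $1/\sqrt\nu$. Every component of $U^ly(t-\rho)$ lies within distance $\Lambda$ of $y_1(t-\rho)$. Also, every component of $(I-U)\tilde y$ has norm at most $D(\tilde y)$. Thus, for every $i$ with $k_i(t)=\kappa(t)$, (4.13) gives

$$|\zeta_i(t)|=\Delta\big|\big((I-U)y(t)\big)_i\big|\le\frac{\Delta\Lambda}{\sqrt\nu}+\Delta D(\tilde y)<\varepsilon$$

for all large $t$, and so $\dot k_i(t)=0$. The function $\kappa$ is Lipschitz, and almost everywhere its derivative equals $\dot k_i(t)$ for such an index $i$. Hence $\kappa$ is eventually constant, which is a contradiction.

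The gains therefore converge to finite limits. By (4.6), the differences $y_i-y_j$ are then bounded and globally Lipschitz. Consequently $\zeta_i$ and $\dot k_i$ are uniformly continuous. Barbălat's Lemma (see [7]) states that a uniformly continuous function with a convergent integral on $\mathbb{R}_+$ tends to zero. It gives $\dot k_i(t)\to0$, which is (2.12). ◁

**Proof of Theorem 3:** Suppose that (P1) and (P2) hold. An agent without neighbors has $\zeta_i\equiv0$, so its control is a fixed signal, which is bounded by (P1). In all networks below, agent 1 has no neighbors, $x_1(0)=0$, and $d_1$ cancels this signal. Thus $x_1\equiv0$.

The network in (P2) then reduces to

$$\dot e=G(\xi,e)+w(t),\qquad\dot\xi=F(\xi,e),\qquad\xi(0)=\xi_0, \tag{4.14}$$

with $e=x_2$ and $w=d_2$. For every $e(0)$ and every bounded $w$, the solution of (4.14) is bounded, and hence globally Lipschitz. Let $\alpha_*$ be the supremum of $\limsup_{t\to+\infty}|e(t)|$ over all these solutions. By (P2), $\alpha_*<+\infty$.

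*Step 1: $\alpha_*>0$.* Take $w(t)=(-1)^{\lfloor t\rfloor}$. The signal $G(\xi(t),e(t))$ is globally Lipschitz, with some constant $\Lambda\ge1$. For $h=1/\Lambda$ and every positive integer $l$,

$$|e(l+h)-2e(l)+e(l-h)|=\left|\int_l^{l+h}\big(\dot e(t)-\dot e(t-h)\big)dt\right|\ge2h-\Lambda h^2=h.$$

Hence $\alpha_*\ge h/4>0$.

*Step 2: A network of three agents.* Fix a solution $(e_*,\xi_*)$ of (4.14), with a bounded input, such that $\limsup_{t\to+\infty}|e_*(t)|>3\alpha_*/4$. For a locally Lipschitz function $\lambda:\mathbb{R}_+\to[0,1]$, consider the weights

$$a_{21}=1/8,\qquad a_{31}=1-\lambda(t),\qquad a_{32}=\lambda(t),$$

with all other weights zero. This network belongs to the class in (P1). Take $x_2(0)=8e_*(0)$ and the bounded disturbance $d_2=8\dot e_*-G(\xi_*,e_*)$. By uniqueness of solutions, $x_2=8e_*$. Take $x_3(0)=0$ and $d_3\equiv0$. Then

$$\zeta_3=x_3-8\lambda e_*,\qquad\dot x_3=u_3:=G(\xi_3,\zeta_3).$$

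If $\lambda$ is globally Lipschitz, then $(\zeta_3,\xi_3)$ solves (4.14) with the bounded input $w=-8\frac d{dt}(\lambda e_*)$. In that case

$$\limsup_{t\to+\infty}|\zeta_3(t)|\le\alpha_*. \tag{4.15}$$

*Step 3: An unbounded control.* Let $T\ge0$ and $\nu>0$, and let $\lambda:[0,T]\to[0,1]$ be Lipschitz. We claim that $\lambda$ has a globally Lipschitz extension for which $|u_3(t)|\ge\nu$ at some time $t>T+1$.

Choose $h\in(0,\alpha_*/\nu]$ so small that $e_*$ varies by at most $\alpha_*/4$ on intervals of length $h$. Extend $\lambda$ continuously by a triangular wave of period $h$ with extreme values 0 and 1. By (4.15) and the choice of $e_*$, there is a closed interval of length $h$, located after $T+1$, on which $|e_*|\ge\alpha_*/2$ and $|\zeta_3|\le3\alpha_*/2$. It contains times $t_0,t_1$ with $\lambda(t_0)=0$ and $\lambda(t_1)=1$. Hence

$$|x_3(t_1)-x_3(t_0)|\ge8|e_*(t_1)|-3\alpha_*\ge\alpha_*.$$

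Thus $|u_3|\ge\alpha_*/h\ge\nu$ somewhere in the interval, which proves the claim.

Apply the claim successively with $\nu=1,2,\dots$, each time keeping $\lambda$ only up to the instant just found. These instants tend to infinity, and the solution up to any time depends only on $\lambda$ up to that time. We obtain a locally Lipschitz function $\lambda$ on $\mathbb{R}_+$ for which $u_3$ is unbounded. By (P1), however, $\xi_3$ and $\zeta_3$ are bounded, and so is $u_3=G(\xi_3,\zeta_3)$. This contradiction proves the theorem. ◁

**Proof of Theorem 4:** Let $e_i=x_i-\xi_i$. By (2.14) and (2.15),

$$\dot e_i=Ae_i-k_iE\zeta_i+v_i,\qquad\zeta_i=\sum_ja_{ij}(t)H(e_i-e_j). \tag{4.16}$$

Together with the update law, this is the closed loop (2.1), (2.2), (2.5) for the triple $(A,E,H)$, with $\varphi=0$ and $d=0$. We first show that its solutions exist on $\mathbb{R}_+$, that the gains are bounded in cases (i) and (ii), and that $D(e)$ tends to zero in case (i) and is bounded in case (ii).

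*Case 1: Assumption (A) holds.* We have $HE=I$. Let $\Pi=I-EH$. Construction (2.4), applied to the stabilizable pair $(A',H')$, gives the output matrix $E'$. Hence $\Pi'A'-H'E'$ is Hurwitz, and so is its transpose $(A+I)\Pi-I$. The latter has the same eigenvalues as $\Pi(A+I)-I=\Pi A-EH$. Thus $(A,E,H)$ satisfies Assumption (B), and the assertions follow from Theorem 1 and Theorem 2(i).

*Case 2: $H=I$ and Assumption (C) holds.* Here $E=I$. Take $\eta$ from Lemma 1 with $\mu/2$ in place of $\mu$, and set

$$\omega=\frac{\eta\mu\Delta}2,\qquad K=\frac{|A|+1}\omega,\qquad\tau=\frac1{K\Delta},\qquad g_i=\max(k_i,K).$$

An interval $[s,t]$ contains $l=\lfloor(t-s)/\tau\rfloor$ consecutive windows of length $\tau$. Let $l_*$ be the number of windows in which the network is $\delta$-rooted on a set of measure at least $\mu\tau/2$. Assumption (C) gives $\mu(l\tau-T)\le l_*\tau+l\mu\tau/2$. Hence

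$$l_*\ge\frac\mu2\left(\frac{t-s-2T}\tau-1\right).$$

By Lemma 1,

$$D(\Phi(t,s)y)\le\exp(-\eta l_*)D(y)\le2\exp\big(-\omega K(t-s-2T)\big)D(y).$$

Write (4.16) as $\dot e_i=Ae_i-g_i\zeta_i+(K-k_i)^+\zeta_i+v_i$. The transition matrix for the first two terms is $\Phi(t,s)\otimes\exp(A(t-s))$. Relations (4.9) and (4.10) use only the update law, so they remain valid. With $c_3=2\exp(2T(|A|+1))$ we obtain

$$D(e(t))\le c_3\exp(-t)D(e(0))+2c_3\int_0^t\exp(-(t-s))\big(Kr(K)+\|v\|_\infty+h(s)\big)ds.$$

As in Step 3 of the proof of Theorem 1, this estimate and (4.10) show that $D(e)$ is bounded and that the solution exists on $\mathbb{R}_+$. In case (i), they also show that $D(e)$ tends to zero and is square integrable, so the gains are bounded. In case (ii), the gains are bounded because $\zeta_i$ is bounded and $r$ is unbounded.

It remains to return to the original variables. The state $\xi_i$ obeys a linear system with the Hurwitz matrix $A+BJ$ and the input $k_iE\zeta_i$, so it exists on $\mathbb{R}_+$. This input is bounded in norm by a constant multiple of $D(e)$ whenever the gains are bounded. Hence $\xi_i$ tends to zero in case (i) and is bounded in case (ii). The inequality $D(x)\le D(e)+D(\xi)$ completes the proof. ◁

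## 5. Concluding Remarks

One non-decreasing gain per agent is enough for fully distributed consensus under arbitrary switching among directed graphs, under conditions that are also necessary. With persistent disturbances, Theorems 2 and 3 describe how the asymptotic accuracy must depend on the disturbance if the controller states are to remain bounded.

Three questions are not settled here. Our constants grow rapidly with $N$, and we have not tried to optimize them. Networks that are only jointly connected, and contain a spanning tree at no single instant, are not covered. Finally, nonlinearities that are not globally Lipschitz call for the nonlinear damping of [5]. Such damping makes the effective gains non-monotone, so in view of Example 2 a further idea is needed.
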